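\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\prior}{\mu_0^*}
\newcommand{\mean}{\overline{\mu}_1^*}

\title{The Empirical Content of Bayesianism in One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of Molavi's theorem that a prior and a population of posteriors can be explained by Bayes' rule exactly when some multiple of the prior dominates the average posterior. Both directions are read off a single linear identity, with no use of densities or supports. The proof keeps one device from the original argument: a signal that never occurs and that carries the unexplained part of the prior. The paper shows that this device is indispensable, and that the theorem holds on arbitrary measurable spaces whenever it is available.
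\end{abstract}

\section{Introduction}

A Bayesian expects her beliefs to stay where they are on average. An outside observer need not find that they do, because she may be wrong about how often each signal occurs. How far, then, can her beliefs drift before the observer may conclude that she is not using Bayes' rule? \citet{molavi2021} answers this question: Observed beliefs have a Bayesian explanation precisely when the average posterior is bounded by a constant multiple of the prior.

This paper proves that theorem, in its full generality, from one identity. The definition of Bayesianism asks for an inequality between two measures on signals. The theorem asserts an inequality between two measures on states. The identity says that the updating rule carries the slack in the first inequality to the slack in the second. Necessity follows because the rule carries nonnegative measures to nonnegative measures. Sufficiency follows because the slack can be placed on a signal that never occurs, where the rule can be chosen freely.

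The original proof treats the two directions by separate arguments. For sufficiency, it gives two constructions, one for a constant equal to one and another for larger constants. The latter defines a kernel in three pieces using the support of the posterior distribution, and then verifies the prior and the posteriors by moving between that support and the support of the signals. For necessity, it relies on an auxiliary lemma proved with the Radon--Nikodym theorem. The proof below has one construction, which changes agents' actual rule at a single point, and one computation, which serves both directions. It needs no supports, no auxiliary lemma, and no Radon--Nikodym theorem.

What is simplified is the argument; the subjective distribution it produces is the one Molavi obtains for constants above one. The never-observed signal is his idea. The belief attached to that signal goes back to \citet[Theorem 2.1]{diaconis1982}, who show that one distribution on a countable set can be obtained from another by conditioning in a larger space exactly when their ratio is bounded. I prove two short propositions that explain why these ingredients remain: There are data for which every Bayesian explanation contains both of them, and the theorem fails on any signal space that has no room for them.

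Several other papers are related. \citet{huttegger2024} extends the Diaconis--Zabell theorem to sets of posteriors. \citet{bohren2024} decompose a misspecified model into an updating rule and a forecast, and my description of a subjective distribution by a rule and a signal marginal is in the same spirit. \citet{molavi2025} phrases the sufficient condition as the prior containing a ``grain'' of the average posterior, and gives a partition-based characterization that I do not treat.\footnote{I have seen only the abstract of that paper. The comparison of proofs above is with \citet{molavi2021}, which contains the only proof of the theorem that I have been able to examine.} The stricter notions of \citet{aumann1995}, \citet{kamenica2011}, and \citet{shmaya2016} are discussed in Section~\ref{sec:alternatives}.

\section{Setup}

The model and definitions in this section are those of \citet{molavi2021}.

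\subsection{The Environment}

States lie in a separable metric space $X$ with Borel sigma-algebra $\mathcal{X}$. The set $\Delta(X)$ of probability distributions on $X$ carries the Borel sigma-algebra of weak convergence. It also serves as the signal space, and in that role I denote it by $(S,\mathcal{S})$. A \emph{rule} is a measurable map $\nu:S\to\Delta(X)$, and $\nu(s,D)$ is the probability that $\nu(s)$ gives to $D\in\mathcal{X}$.

Agents share a prior $\prior\in\Delta(X)$. They draw signals from a true distribution $\PP\in\Delta(S)$ and form posteriors with a common rule $\varphi$, which may or may not come from Bayes' rule. Both $\PP$ and $\varphi$ are arbitrary and fixed. An analyst sees the prior and the population distribution of posteriors $F_1^*=\PP\circ\varphi^{-1}$, whose mean is
\[
\mean\equiv\int\mu\,F_1^*(d\mu).
\]
Integrals of measures and inequalities between measures are understood event by event. For instance, $\int\nu\,dm$ is the set function $D\mapsto\int_S\nu(s,D)\,m(ds)$.

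\subsection{Bayes Plausibility}

A \emph{subjective distribution} is a probability distribution $\QQ$ on $X\times S$, with marginals $\QQ_X$ and $\QQ_S$. A rule $\nu$ is a \emph{regular conditional probability} of $\QQ$ if
\begin{equation}\label{eq:bayes}
\QQ(D\times E)=\int_E\nu(s,D)\,\QQ_S(ds)\qquad\text{for all }D\in\mathcal{X},\ E\in\mathcal{S}.
\end{equation}
Read from right to left, this equation turns any rule and any distribution on $S$ into a subjective distribution with that conditional probability and that $S$-marginal.\footnote{The appendix records the two textbook facts behind these conventions. The original proof uses both as well.}

\begin{definition}
A distribution $P$ is \emph{uniformly absolutely continuous} with respect to a distribution $Q$ if $P\leq kQ$ for some finite $k>0$.
\end{definition}

\begin{definition}\label{def:bayes}
The data $(\prior,F_1^*)$ are \emph{consistent with Bayesianism} if some subjective distribution $\QQ$ has these three properties:
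\begin{itemize}
\item[(a)] $\QQ_X=\prior$;
\item[(b)] $\PP\leq k\QQ_S$ for some finite $k>0$;
\item[(c)] $\PP\circ\nu^{-1}=F_1^*$ for some regular conditional probability $\nu$ of $\QQ$.
\end{itemize}
\end{definition}

\section{The Empirical Content of Bayesianism in One Identity}

\subsection{The Main Result}

\begin{theorem}[\citealp{molavi2021}]\label{thm:main}
The data $(\prior,F_1^*)$ are consistent with Bayesianism if and only if $\mean\leq k\prior$ for some finite $k>0$, that is, $\mean$ is uniformly absolutely continuous with respect to $\prior$.
\end{theorem}

Both directions use the following identity. Let $\QQ$ and $\nu$ satisfy (c). Setting $E=S$ in \eqref{eq:bayes} gives $\QQ_X=\int\nu\,d\QQ_S$, and a change of variables gives $\mean=\int\nu\,d\PP$. Hence, for every number $k$,
\begin{equation}\label{eq:identity}
k\QQ_X-\mean=\int\nu\;d(k\QQ_S-\PP).
\end{equation}

\begin{proof}[Proof of the ``if'' direction]
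If $X$ is a single point, so is $X\times S$, and its only distribution satisfies (a)--(c). Otherwise $S=\Delta(X)$ is uncountable, so some signal $\ominus$ has $\PP(\{\ominus\})=0$. Enlarge $k$ if necessary so that $k>1$. Let the rule $\nu$ equal $\varphi$ away from $\ominus$, and set
\[
\nu(\ominus)=\frac{k\prior-\mean}{k-1},\qquad\qquad\QQ_S=\frac{\PP+(k-1)\delta_\ominus}{k},
\]
where $\delta_\ominus$ is the point mass at $\ominus$. Both are nonnegative measures of mass one. The distribution $\QQ$ defined by \eqref{eq:bayes} satisfies (b) because $\PP\leq k\QQ_S$, and (c) because $\nu=\varphi$ with $\PP$-probability one. The right side of \eqref{eq:identity} equals $(k-1)\nu(\ominus)=k\prior-\mean$, which gives (a).
\end{proof}

\begin{proof}[Proof of the ``only if'' direction]
Let $\QQ$ satisfy (a)--(c), and take $k$ from (b). The right side of \eqref{eq:identity} is then nonnegative, and by (a) the left side is $k\prior-\mean$.
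\end{proof}

The construction takes $\PP$ as given and reproduces $\varphi$ at every signal but one. It therefore also applies when the analyst knows the true signal distribution and agents' response to almost every signal.

\subsection{Special Cases}

Molavi's conclusions for finite state spaces follow at once.

\begin{corollary}
When $X$ is finite, the data are consistent with Bayesianism exactly when $\mean$ vanishes at every state at which $\prior$ does. In particular, a prior that is positive at every state is consistent with every $F_1^*$.
\end{corollary}

\begin{proof}
The inequality $\mean\leq k\prior$ implies the stated condition. Conversely, the condition implies the inequality when $1/k$ is the smallest positive prior probability of a state.
\end{proof}

\begin{example}
Take the data of Example 1 in \citet{molavi2021}. The states $H$ and $L$ are equally likely under the prior. Signal $s$ occurs with probability $1/4$ and raises the probability of $H$ to $0.8$. Signal $s'$ occurs with probability $3/4$ and raises it to $1$. Then $\mean(H)=0.95$, so $k=2$ works. Agents give probability $1/2$ to $\ominus$, and $\nu(\ominus)=2\prior-\mean$ is the mirror image of the average posterior in the prior. The subjective distribution is
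\[
\begin{array}{c|ccc}
 & s & s' & \ominus\\ \hline
H & 0.100 & 0.375 & 0.025\\
L & 0.025 & 0 & 0.475
\end{array}
\]
Each row sums to $1/2$, and conditioning on the first two columns returns the observed posteriors.
\end{example}

\section{Discussion}

The proof of Theorem~\ref{thm:main} does not depend on this section, which asks whether its remaining ingredients could be dropped.

\subsection{Assumptions}

The construction gives subjective weight to a signal that never occurs and attaches a particular belief to it. When all agents move to the same new belief, both choices are forced, up to pooling the unobserved signals into one.

\begin{proposition}
Suppose $F_1^*$ is the point mass at some $\mu_1\neq\prior$, and let $\QQ$ satisfy (a)--(c). Then there are $k>1$ and $N\in\mathcal{S}$ such that
\[
\PP(N)=0,\qquad\QQ_S(N)=\frac{k-1}{k},\qquad\frac{\QQ(\,\cdot\times N)}{\QQ_S(N)}=\frac{k\prior-\mean}{k-1}.
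\]
\end{proposition}

\begin{proof}
Here $\mean=\mu_1$. Take $\nu$ from (c) and let $N=\{s:\nu(s)\neq\mu_1\}$, so that $\PP(N)=0$. By (b), $\QQ_S(S\setminus N)$ is positive; call it $1/k$. Then (a) and \eqref{eq:bayes} give
\[
\prior=\frac{1}{k}\,\mu_1+\QQ(\,\cdot\times N).
\]
If $k=1$, the last term vanishes and $\prior=\mu_1$, contrary to assumption. So $k>1$, and rearranging gives the claim.
\end{proof}

The assumptions that $X$ is separable metric and $S=\Delta(X)$ matter only because they supply an unobserved signal. To make this precise, let $(X,\mathcal{X})$ and $(S,\mathcal{S})$ be any measurable spaces, and give $\Delta(X)$ the sigma-algebra generated by the maps $\mu\mapsto\mu(D)$. Definition~\ref{def:bayes} and identity \eqref{eq:identity} are unchanged.

\begin{proposition}
Fix such spaces and $\PP\in\Delta(S)$, and suppose $\Delta(X)$ has at least two elements. The equivalence in Theorem~\ref{thm:main} holds for every prior $\prior$ and every rule $\varphi$ if and only if $\PP(N)=0$ for some nonempty $N\in\mathcal{S}$.
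\end{proposition}

\begin{proof}
Given such an $N$, pick $\ominus\in N$ and repeat the proof of Theorem~\ref{thm:main}, letting $\nu$ equal $(k\prior-\mean)/(k-1)$ on all of $N$ and $\varphi$ elsewhere.

Now suppose there is no such $N$. Choose $\mu_1,\mu_2\in\Delta(X)$ and $D\in\mathcal{X}$ with $\mu_1(D)\neq\mu_2(D)$. Let $\varphi$ be constant at $\mu_1$ and let $\prior=(\mu_1+\mu_2)/2$, so that $\mean\leq2\prior$. If $\QQ$ and $\nu$ satisfy (c), the set $\{s:\nu(s,D)\neq\mu_1(D)\}$ is $\PP$-null and therefore empty. Thus $\QQ_X(D)=\mu_1(D)\neq\prior(D)$, and (a) fails.
\end{proof}

\subsection{Alternative Notions of Bayesianism}\label{sec:alternatives}

Stricter notions of Bayesianism can be viewed as restrictions on the slack $k\QQ_S-\PP$. If agents must be right about the distribution of signals, so that $\QQ_S=\PP$, then \eqref{eq:identity} with $k=1$ reads $\QQ_X=\mean$. The rule $\varphi$ and the marginal $\PP$ always define a distribution satisfying (b) and (c), so consistency in this sense is equivalent to $\prior=\mean$. This is the martingale condition of \citet{aumann1995} and \citet{kamenica2011}; versions for infinite spaces appear in \citet[Theorem 2]{molavi2021} and \citet{terstiege2023}.

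\citet{shmaya2016} take an intermediate position. In the reading of \citet[Theorem 3]{molavi2021}, their agents may misjudge the frequencies of signals but must satisfy $\QQ_S\leq C\PP$ for some constant $C$. The slack then vanishes on $\PP$-null sets, so only observed posteriors contribute to the right side of \eqref{eq:identity}. The condition in Theorem~\ref{thm:main} is weaker because a single unobserved signal is enough to make that side equal to any nonnegative measure of mass $k-1$.

\appendix
\section*{Technical Appendix}

\begin{fact}[{\citealp[Propositions 7.20 and 7.25]{bertsekas1978}}]
If $X$ is a separable metric space, the topology of weak convergence on $\Delta(X)$ is metrizable, and its Borel sigma-algebra is generated by the maps $\mu\mapsto\mu(D)$, $D\in\mathcal{X}$.
\end{fact}

Rules are therefore the same objects as probability kernels from $S$ to $X$. Also, points of $S$ are measurable, so changing a rule at one point leaves it a rule.

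\begin{fact}
Let $(X,\mathcal{X})$ and $(S,\mathcal{S})$ be measurable spaces, $\nu$ a probability kernel from $S$ to $X$, and $m\in\Delta(S)$. There is a probability distribution $\QQ$ on the product sigma-algebra that has $\QQ_S=m$ and satisfies \eqref{eq:bayes}.
\end{fact}

\begin{proof}
Set $\QQ(A)=\int_S\nu(s,A_s)\,m(ds)$, where $A_s=\{x:(x,s)\in A\}$. The product-measurable sets $A$ for which the integrand is measurable form a Dynkin system containing the rectangles, so $\QQ$ is defined on the whole product sigma-algebra. Monotone convergence gives countable additivity. Taking $A=X\times E$ gives $\QQ_S=m$, and taking $A=D\times E$ gives \eqref{eq:bayes}.
\end{proof}

\end{document}
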